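\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}{Example}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\U}{\mathfrak{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tails}{/{\sim}}

\title{On selectors and projections of tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{reduced power, idempotent endomorphism, lifting, inaccessible cardinal}
\subjclass[2020]{08A35, 03E05, 03E55}

\begin{abstract}
Let $\kappa$ be inaccessible with $2^{\kappa}=\kappa^+$, and let $\U$ be a universal algebra with at least two and fewer than $\kappa$ elements. Corson and Shelah showed that $\U^{\kappa}$ modulo eventual equality has an idempotent endomorphism which cannot be lifted with small strong supports. We give a short proof by choosing one point from each of $\kappa$ many pairs. The argument uses only a gluing lemma and the pigeonhole principle, and it rules out all liftings with supports of size less than $\kappa$.
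\end{abstract}

\maketitle

\section{Introduction}

A homomorphism of quotient structures may be easy to lift on each small set of arguments and still admit no reasonable lifting as a whole. This note concerns an instance of that phenomenon for powers of an algebra taken modulo eventual equality.

Let $\kappa$ be an infinite regular cardinal and let $\U=(\chi,\mathcal{S})$ be a universal algebra, with underlying set $\chi$ and finitary operations $\mathcal{S}$. For a set $X$ of size $\kappa$ and $\sigma,\tau\in\U^X$, we write $\sigma\sim\tau$ when $\sigma$ and $\tau$ differ at fewer than $\kappa$ points. The class of $\sigma$ is $[\sigma]=p_{\sim}(\sigma)$, and $\pi_x$ is evaluation at $x\in X$. A \emph{lifting} of a map $\E$ between two such quotients is a function $\Delta$, not necessarily a homomorphism, for which the square
\[
\xymatrix{\U^{X} \ar[r]^{\Delta} \ar[d]_{p_{\sim}} & \U^{X'} \ar[d]^{p_{\sim}} \\ \U^{X}\tails \ar[r]^{\E} & \U^{X'}\tails}
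\]
commutes. The following maps have very simple liftings, and they will be our building blocks.

\begin{example}\label{ex}
Let $T$ consist of $\kappa$ two-element subsets of $\kappa$, with each ordinal lying in fewer than $\kappa$ of them, and let $h$ choose a point $h(t)$ from each $t\in T$. Then $\sigma\mapsto\sigma\circ h$ descends to a homomorphism $\U^{\kappa}\tails\to\U^{T}\tails$. Where $\sigma$ is constant on $t$, the choice $h(t)$ has no effect on $\sigma\circ h$. Where it is not, $\sigma\circ h$ determines that choice. So prescribing $\sigma\circ h$ amounts to prescribing $h$ on a subset of $T$.
\end{example}

Some terminology is needed for the theorem. A set $Y\subseteq X$ is a \emph{support} of a function $\Theta$ on $\U^X$ if $\Theta\sigma$ depends only on $\sigma\upharpoonright Y$. It is a \emph{strong support} if in addition, for all $\sigma$ and all $y\in Y$, the value $\Theta\sigma$ can be changed by altering $\sigma$ at $y$ alone. A \emph{changing average} is a homomorphism $\Av:\U\times\U\to\U$ which satisfies the identities $\Av(x,y)=\Av(y,x)$ and $\Av(x,x)=x$, and has $\Av(x,y)\notin\{x,y\}$ for some $x,y$. A \emph{homomorphic projection} is an idempotent endomorphism.

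\begin{maintheorem}
Let $\kappa$ be inaccessible, $2^{\kappa}=\kappa^+$ and $2\leq|\chi|<\kappa$. Then some homomorphic projection $\E\in\End(\U^{\kappa}\tails)$ has the following properties.
\begin{enumerate}
\item Its image is isomorphic to $\U^{\kappa}\tails$.
\item For every lifting $\Delta$ of $\E$ there are $\kappa$ many $\alpha<\kappa$ such that $\pi_{\alpha}\circ\Delta$ has no support of size less than $\kappa$. In particular, for each $\lambda<\kappa$ there are $\kappa$ many $\alpha$ such that $\pi_{\alpha}\circ\Delta$ has no strong support of size at most $\lambda$.
\item If $\U$ has a changing average, then there is $\sigma\in\U^{\kappa}$ which agrees with each representative of $\E[\sigma]$ at fewer than $\kappa$ points.
\end{enumerate}
\end{maintheorem}

This is the Main Theorem of Corson and Shelah \cite{CS}, who state the second sentence of (2), for $\Delta\in\End(\U^{\kappa})$. As they observe, if $\kappa$ is below every measurable cardinal then each homomorphism $\mathbb{Z}^{\kappa}\to\mathbb{Z}$ has a finite support \cite[Corollary 13.2.10]{Fu}, so for $\U=\mathbb{Z}$ no endomorphism lifts $\E$.

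The proof in \cite{CS} adapts work of Shelah and Stepr\=ans \cite{ShSt}. It builds a coherent system of subsets of $\kappa^+$, then an array of atomic Boolean algebras carrying compatible idempotent maps, and then two projections, each with its own analysis of supports. The closest later work is that of Kellner and Shelah \cite{KS}, who obtain a nowhere trivial automorphism of $\mathcal{P}(\kappa)/[\kappa]^{<\kappa}$ from the same hypotheses on $\kappa$. They approximate it by permutations equipped with clubs, and find upper bounds for chains of approximations by a further recursion on initial segments.

We share with these papers the plan of approximating by liftable maps in $\kappa^+$ steps. We also share the use of points that earlier data cannot distinguish (see \cite[Lemma 2.7]{CS} and \cite[Section 4]{KS}). The simplification comes from indexing the target by pairs, as in Example \ref{ex}. Compatibility of two approximations then just means almost agreement on a set, and a classical diagonal argument handles successor and limit stages alike.

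Section \ref{prelim} contains two short lemmas. In Section \ref{selectors} we build a homomorphism which is hard to lift, and in Section \ref{graph} we project onto its graph, which proves the Main Theorem. Section \ref{relax} is not needed for that proof. It shows that the method also gives the variants in \cite{CS} which allow $2^{\kappa}>\kappa^+$.

\section{Some preliminaries}\label{prelim}

From now on $\kappa$ is (strongly) inaccessible and $2\leq|\chi|<\kappa$. \emph{Almost all} means all but fewer than $\kappa$.

\begin{notation}\label{blocks}
Using inaccessibility, partition $\kappa$ into sets $I_{\nu}$ ($\nu<\kappa$) with $|\chi|^{|\nu|}<|I_{\nu}|<\kappa$. Let
\[
T=\bigcup_{\nu<\kappa}[I_{\nu}]^2
\]
be the set of two-element subsets of these blocks, so $|T|=\kappa$. We call the members of $T$ \emph{pairs}. A function \emph{splits} a pair if it takes two different values on it.
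\end{notation}

\begin{definition}
A \emph{selector} is a function $h:T\to\kappa$ with $h(t)\in t$ for all $t\in T$. Its fibres have size less than $\kappa$, so $h^*[\sigma]=[\sigma\circ h]$ defines a homomorphism $h^*:\U^{\kappa}\tails\to\U^T\tails$.
\end{definition}

If $\sigma$ does not split $t$ then $\sigma(h(t))$ is independent of the selector $h$. Hence
\begin{equation}\label{obs}
h^*[\sigma]=k^*[\sigma]\quad\text{whenever $h$ and $k$ agree at almost all pairs split by $\sigma$.}\tag{$*$}
\end{equation}

The first lemma is the familiar argument that there are no $(\kappa,\kappa)$-gaps modulo bounded sets. A similar gluing occurs in \cite[Section 4]{KST}.

\begin{lemma}\label{glue}
Let $\xi<\kappa^+$, and for $\eta<\xi$ let $N_{\eta}\subseteq T$ and let $h_{\eta}$ be a selector. Suppose that any two selectors $h_{\eta},h_{\zeta}$ agree at almost all points of $N_{\eta}\cap N_{\zeta}$. Then there is a selector $h$ which, for each $\eta<\xi$, agrees with $h_{\eta}$ at almost all points of $N_{\eta}$.
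\end{lemma}

\begin{proof}
After reindexing we may assume $\xi\leq\kappa$. Put $h(t)=h_{\eta}(t)$ for the least $\eta$ with $t\in N_{\eta}$, and $h(t)=\min t$ if there is no such $\eta$. For $\zeta<\xi$,
\[
\{t\in N_{\zeta}:h(t)\neq h_{\zeta}(t)\}\subseteq\bigcup_{\eta<\zeta}\{t\in N_{\eta}\cap N_{\zeta}:h_{\eta}(t)\neq h_{\zeta}(t)\}.
\]
The right side has size less than $\kappa$, because $\zeta<\kappa$ and $\kappa$ is regular.
\end{proof}

\begin{lemma}\label{room}
If $W\subseteq\U^{\kappa}$ and $|W|\leq\kappa$, then there is a set $R\subseteq T$ of $\kappa$ disjoint pairs such that each member of $W$ splits fewer than $\kappa$ of them.
\end{lemma}

\begin{proof}
Let $W\subseteq\{\rho_i:i<\kappa\}$. Since $|I_{\nu}|>|\chi|^{|\nu|}$, the map $\alpha\mapsto(\rho_i(\alpha))_{i<\nu}$ takes the same value at the two points of some $t_{\nu}\in[I_{\nu}]^2$. Then $\rho_i$ does not split $t_{\nu}$ when $\nu>i$, so $R=\{t_{\nu}:\nu<\kappa\}$ works.
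\end{proof}

\section{A construction using selectors}\label{selectors}

Assume in this section that $2^{\kappa}=\kappa^+$. Call a function $\Gamma:\U^{\kappa}\to\U^T$ \emph{local} if every $\pi_t\circ\Gamma$ has a support of size less than $\kappa$. Each coordinate of a local function is specified by a set $Y\in[\kappa]^{<\kappa}$ and a map $\chi^Y\to\chi$. By inaccessibility there are only $\kappa$ such specifications, so there are at most $\kappa^{\kappa}=\kappa^+$ local functions. List them as $\Gamma_{\xi}$ ($\xi<\kappa^+$), and list the elements of $\U^{\kappa}$ as $\sigma_{\xi}$ ($\xi<\kappa^+$).

\begin{construction}\label{rec}
By recursion on $\xi<\kappa^+$ we choose $\tau_{\xi}\in\U^{\kappa}$ and a selector $h_{\xi}$. Writing $N_{\xi}$ for the set of pairs split by $\sigma_{\xi}$ or by $\tau_{\xi}$, we require that
\begin{enumerate}[(a)]
\item for each $\eta<\xi$, $h_{\xi}$ agrees with $h_{\eta}$ at almost all points of $N_{\eta}$; and
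\item $\tau_{\xi}\circ h_{\xi}\not\sim\Gamma_{\xi}\tau_{\xi}$.
\end{enumerate}

Suppose that this has been done below $\xi$. By (a) for the earlier stages, Lemma \ref{glue} applies and gives a selector $h$. Apply Lemma \ref{room} to $\{\sigma_{\eta},\tau_{\eta}:\eta<\xi\}$ to get a set $R$ of $\kappa$ disjoint pairs with $|R\cap N_{\eta}|<\kappa$ for all $\eta<\xi$. As these pairs are disjoint and $|\chi|\geq2$, we can choose $\tau_{\xi}$ to split all of them. For $t\in R$ the function $\tau_{\xi}$ takes two values on $t$, so we can choose $h_{\xi}(t)\in t$ with
\[
\tau_{\xi}(h_{\xi}(t))\neq(\Gamma_{\xi}\tau_{\xi})(t).
\]
For $t\notin R$ put $h_{\xi}(t)=h(t)$. Then (a) holds because $|R\cap N_{\eta}|<\kappa$, and (b) holds because $|R|=\kappa$.
\end{construction}

For $x\in\chi$, let $\bar{x}$ denote the constant function with value $x$, on whichever index set is in use.

\begin{theorem}\label{core}
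There is a homomorphism $\F:\U^{\kappa}\tails\to\U^T\tails$ which has no local lifting and satisfies $\F[\bar{x}]=[\bar{x}]$ for all $x\in\chi$.
\end{theorem}

\begin{proof}
By (a) and \eqref{obs}, if $\sigma$ is $\sigma_{\eta}$ or $\tau_{\eta}$ then $h_{\xi}^*[\sigma]=h_{\eta}^*[\sigma]$ for all $\xi\geq\eta$. So for every $a\in\U^{\kappa}\tails$ the sequence $(h_{\xi}^*(a))_{\xi<\kappa^+}$ is eventually constant. Let $\F(a)$ be its eventual value. On any finite set of arguments $\F$ coincides with a single homomorphism $h_{\xi}^*$. Hence $\F$ is a homomorphism and $\F[\bar{x}]=[\bar{x}]$. Finally, (b) gives $\F[\tau_{\xi}]=[\tau_{\xi}\circ h_{\xi}]\neq[\Gamma_{\xi}\tau_{\xi}]$, so no $\Gamma_{\xi}$ lifts $\F$.
\end{proof}

\section{A homomorphic projection onto a graph}\label{graph}

Put $A=\U^{\kappa}\tails$ and $B=\U^T\tails$, and let $\F:A\to B$ be any homomorphism with $\F[\bar{x}]=[\bar{x}]$ for all $x\in\chi$. Let $K$ be the disjoint union of two copies of $\kappa$ and of $T$. Then
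\[
\U^K=\U^{\kappa}\times\U^{\kappa}\times\U^T\qquad\text{and}\qquad\U^K\tails=A\times A\times B.
\]
Since $|K|=\kappa$, we may prove the Main Theorem with $K$ as the index set in place of $\kappa$. The next construction combines the two operations used in \cite{CS}, namely averaging and recomputing some coordinates from the others.

\begin{construction}\label{proj}
Let $m:\U\times\U\to\U$ be a changing average if there is one, and let $m(x,y)=x$ otherwise. Applied coordinatewise, $m$ induces a homomorphism $m:A\times A\to A$ with $m(a,a)=a$. Define an endomorphism of $A\times A\times B$ by
\[
\E(a,a',b)=(c,c,\F(c)),\qquad\text{where }c=m(a,a').
\]
\end{construction}

\begin{lemma}\label{easy}
The map $\E$ is a homomorphic projection satisfying (1) and (3).
\end{lemma}

\begin{proof}
The map $\E$ takes its values in $\{(c,c,\F(c)):c\in A\}$ and fixes each element of this set. So it is idempotent, and its image is isomorphic to $A$. If $m$ is a changing average, take $x,y$ with $z=m(x,y)\notin\{x,y\}$. Then $\E$ sends the class of $\sigma=(\bar{x},\bar{y},\bar{x})$ to the class of $(\bar{z},\bar{z},\bar{z})$, and $\sigma$ never takes the value $z$.
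\end{proof}

\begin{lemma}\label{transfer}
Let $\mu\leq\kappa$ be an infinite cardinal. If $\E$ has a lifting almost all of whose coordinates have supports of size less than $\mu$, then $\F$ has a lifting all of whose coordinates have supports of size less than $\mu$.
\end{lemma}

\begin{proof}
Let $\Delta$ be such a lifting of $\E$. Fix $w\in\U^T$ and put $\Gamma\sigma=\Delta(\sigma,\sigma,w)\upharpoonright T$. The last component of $\E([\sigma],[\sigma],[w])$ is $\F[\sigma]$, so $\Gamma$ lifts $\F$. If $t\in T$ and $Y$ is a support of $\pi_t\circ\Delta$, then the ordinals having a copy in $Y$ form a support of $\pi_t\circ\Gamma$ of size at most $|Y|$. Thus almost all coordinates of $\Gamma$ have supports of size less than $\mu$. Replacing the remaining coordinates by constant functions does not change any $[\Gamma\sigma]$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Construction \ref{proj} to the homomorphism $\F$ of Theorem \ref{core}. Lemma \ref{easy} gives (1) and (3). If (2) failed, Lemma \ref{transfer} with $\mu=\kappa$ would give a local lifting of $\F$.
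\end{proof}

\section{Relaxing the cardinal arithmetic}\label{relax}

Theorems 3.8 and 4.10 of \cite{CS} replace $2^{\kappa}=\kappa^+$ by a hypothesis $\dagger(\kappa,f,g)$. We recover them from the following part of that hypothesis.

\begin{definition}
Let $f,g$ be functions from $\kappa$ to the infinite cardinals below $\kappa$, with $|\nu|\leq g(\nu)$ and $2^{g(\nu)}<f(\nu)$ for all $\nu$. We call $(f,g)$ \emph{capturing} if there are sets $G_{\xi}(\nu)\subseteq 2^{f(\nu)}$ of size $g(\nu)$, for $\xi<\kappa^+$ and $\nu<\kappa$, such that for every $u\in\prod_{\nu<\kappa}2^{f(\nu)}$ there is $\xi$ with $u(\nu)\in G_{\xi}(\nu)$ for almost all $\nu$.
\end{definition}

As in \cite[Lemma 2.7]{CS}, we will diagonalize against $g(\nu)$ candidates at once in the $\nu$th block. We also use Hajnal's free set theorem \cite{H}: if $\mu<\kappa=|J_0|$, and $\varphi(\nu)\subseteq J_0\setminus\{\nu\}$ has size less than the cardinal $\mu$ for each $\nu\in J_0$, then some $J\subseteq J_0$ of size $\kappa$ satisfies $J\cap\varphi(\nu)=\emptyset$ for all $\nu\in J$.

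\begin{theorem}
Suppose that $\kappa$ is inaccessible, $(f,g)$ is capturing and $2\leq|\chi|<\kappa$. Then there is a homomorphic projection $\E\in\End(\U^{\kappa}\tails)$ satisfying (1) and (3) such that, for each lifting $\Delta$ and each $\lambda<\kappa$, there are $\kappa$ many $\alpha$ for which $\pi_{\alpha}\circ\Delta$ has no support of size at most $\lambda$.
\end{theorem}

\begin{proof}
After discarding an initial segment of the indices $\nu$, we may assume $|\chi|\leq g(\nu)$ for all $\nu$. Take $|I_{\nu}|=f(\nu)$ in Notation \ref{blocks}. There are $2^{f(\nu)}$ functions $I_{\nu}\to\chi$, and $2^{f(\nu)}$ selectors on $[I_{\nu}]^2$. Identifying each of these collections with $2^{f(\nu)}$ turns $G_{\xi}(\nu)$ into a set $S_{\xi}(\nu)$ of functions and a set $H_{\xi}(\nu)$ of selectors.

We again choose $\tau_{\xi}$ and $h_{\xi}$ by recursion. This time $N_{\xi}\cap[I_{\nu}]^2$ consists of the pairs split by $\tau_{\xi}$ or by a member of $S_{\xi}(\nu)$. We require (a) and
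\begin{enumerate}
\item[(b$'$)] for all $\nu$, each $k\in H_{\xi}(\nu)$ differs from $h_{\xi}$ at some point of $N_{\xi}\cap[I_{\nu}]^2$.
\end{enumerate}
At stage $\xi$, list the ordinals below $\xi$ as $\eta_i$ ($i<|\xi|$). For $i<\min(\nu,|\xi|)$, the functions $\tau_{\eta_i}\upharpoonright I_{\nu}$ and the members of $S_{\eta_i}(\nu)$ number at most $g(\nu)$ in all. They therefore cut $I_{\nu}$ into at most $2^{g(\nu)}<f(\nu)$ pieces on which they are all constant, and some piece has more than $g(\nu)$ points. Choose disjoint pairs $t_{\nu,k}$ ($k\in H_{\xi}(\nu)$) inside it. The set $R$ of all the $t_{\nu,k}$ meets $N_{\eta_i}$ only in blocks with $\nu\leq i$. Let $\tau_{\xi}$ split every pair in $R$, and let $h_{\xi}(t_{\nu,k})$ be the point of $t_{\nu,k}$ other than $k(t_{\nu,k})$. Off $R$, let $h_{\xi}$ be the selector given by Lemma \ref{glue}. Then (a) and (b$'$) hold.

For each $\sigma$, capturing gives an $\eta$ such that $N_{\eta}$ contains almost all pairs split by $\sigma$. So, as in Theorem \ref{core}, the eventual values of the maps $h_{\xi}^*$ define a homomorphism $\F$ with $\F[\bar{x}]=[\bar{x}]$. By Lemmas \ref{easy} and \ref{transfer} (with $\mu=\lambda^+$), it remains to refute the existence of an infinite $\lambda<\kappa$ and a lifting $\Gamma$ of $\F$ such that each $\pi_t\circ\Gamma$ has a support $Y_t$ of size at most $\lambda$.

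Fix distinct $x,y\in\chi$, and for $D\subseteq\kappa$ let $e_D$ be $y$ on $D$ and $x$ elsewhere. Define a selector $k$ by
\[
k(t)=\max t\iff(\Gamma e_{\{\max t\}})(t)=y.
\]
By capturing and (b$'$), there is $\xi$ such that for all $\nu$ in a set $J_0$ of size $\kappa$ we can pick $t_{\nu}\in N_{\xi}\cap[I_{\nu}]^2$ with $h_{\xi}(t_{\nu})\neq k(t_{\nu})$. Each $Y_{t_{\nu}}$ meets at most $\lambda$ of these pairs. Hajnal's theorem therefore gives $J\subseteq J_0$ of size $\kappa$ with $Y_{t_{\nu}}\cap t_{\nu'}=\emptyset$ for distinct $\nu,\nu'\in J$. Put $D=\{\max t_{\nu}:\nu\in J\}$. For $\nu\in J$ the functions $e_D$ and $e_{\{\max t_{\nu}\}}$ agree on $Y_{t_{\nu}}$, so
\[
(\Gamma e_D)(t_{\nu})=y\iff k(t_{\nu})=\max t_{\nu}\iff e_D(h_{\xi}(t_{\nu}))\neq y.
\]
Thus $\Gamma e_D$ and $e_D\circ h_{\xi}$ differ at $\kappa$ points of $N_{\xi}$. But $\Gamma e_D\sim e_D\circ h_{\zeta}$ for all large $\zeta$, and by (a) such an $h_{\zeta}$ agrees with $h_{\xi}$ at almost all points of $N_{\xi}$. This is a contradiction.
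\end{proof}

\end{document}
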